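\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Large annular separators in stacks of lattice packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebrahimnejad and Lee (2021) answered a question of Benjamini and Papasoglu by proving that, for all $d\geq 3$ and $s\geq 1$, some sphere packing in $\R^d$ has a tangency graph of uniform polynomial growth in which every annular separator at radius $R$ has $\Omega(R^s)$ vertices. We give a short proof. The packing is written down directly: it is a stack of cubic lattice layers, and the diameter of the spheres in layer $i$ is read off from the digits of $i$. The same argument gives their results on nearly $d$-dimensional growth and on finite graphs.
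\end{abstract}

\section{Introduction}

A planar graph on $n$ vertices can be split into balanced parts by deleting $O(\sqrt n)$ vertices \cite{LT79}. Miller, Teng, Thurston, and Vavasis \cite{MTTV97} extended this bound, with exponent $1-1/d$, to tangency graphs of sphere packings in $\R^d$. This note concerns a local separator theorem for planar graphs that has no such extension.

\medskip\noindent
{\bf Annular separators.}
Let $B_G(x,R)$ and $S_G(x,R)$ be the sets of vertices of a graph $G$ at distance at most $R$ and exactly $R$ from $x$. An infinite graph has \emph{uniform polynomial growth of degree $k$} if $|B_G(x,R)|/R^k$ lies between two positive constants for all vertices $x$ and all $R\geq 1$.

Benjamini and Papasoglu \cite{BP11} proved that when such a graph is planar, each ball $B_G(x,R)$ can be cut off from infinity by deleting $O(R)$ vertices of the annulus $B_G(x,6R)\setminus B_G(x,R)$. They asked whether $O(R^{d-1})$ vertices suffice for sphere packings in $\R^d$. Ebrahimnejad and Lee \cite{EL21} refuted this with the two theorems below.

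Call $G$ \emph{$M$-uniformly sphere-packed in $\R^d$} if it is the tangency graph of a family of closed Euclidean balls with disjoint interiors, in which the radii of tangent balls differ by a factor of at most $M$. We omit $M$ when its value does not matter.

\begin{theorem}[Arbitrarily large annular separators \cite{EL21}]\label{thm:main1}
Given $d\geq 3$ and $s\geq 1$, one can find a graph $G$ and a constant $c>0$ such that:
\begin{enumerate}
\item The growth of $G$ is uniform polynomial, of degree $O(s)$.
\item $G$ can be uniformly sphere-packed in $\R^d$.
\item For all vertices $x$ and all $R'>R\geq 1$, the sets $S_G(x,R)$ and $S_G(x,R')$ are joined by at least $cR^s$ vertex-disjoint paths.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nearly-dimensional growth rate \cite{EL21}]\label{thm:main2}
Given $d\geq 3$ and $\e>0$, one can find a graph $G$ and constants $c,\delta>0$ such that $G$ has uniform polynomial growth of degree at most $d+\e$, and items 2 and 3 above hold with $s=d-1+\delta$.
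\end{theorem}

We prove both theorems from scratch. The degree obtained in Theorem~\ref{thm:main1} is at most $2s+4$, whatever the dimension. The version for finite graphs is Theorem~\ref{thm:finite}.

\medskip\noindent
{\bf Relation to earlier work.}
The proof in \cite{EL21}, the only earlier one we know of, builds on the planar examples of \cite{EL20}. It starts with iterated products of tilings of the unit cube, estimates volume growth in a general product of tilings, and passes to an infinite limit. The tiles are then rescaled into cubes. Finally, each cube is replaced by a star-shaped arrangement of spheres, which yields a packing of a subdivision of the original graph.

Several ideas below come from those papers: the sequence of layer sizes, the comparison of graph balls with self-similar blocks, the route across a block through its coarsest layer, and the use of parallel lines as disjoint paths. Indeed, our finite graphs are spanning subgraphs of the tiling graphs that \cite{EL21} associates to the sequence $\langle b,tb,\ldots,tb,b\rangle$.

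The simplification is that most edges between consecutive layers are unnecessary. If all layers are centered on lattices through a common axis, the spheres touch each other often enough as they stand. No cubes, connecting spheres, or subdivisions are then needed. The infinite graph also has a closed formula, so that counting lattice points replaces the theory of tiling products and the passage to a limit.

\medskip\noindent
{\bf Preliminaries.}
The radius of a graph sphere $S_G(x,R)$ is always an integer. We write $G[U]$ for an induced subgraph, and $\diam(G[U])$ for its diameter in its own path metric. The standard basis of $\R^{d-1}$ is $e_1,\ldots,e_{d-1}$.

\section{Stacks of lattices}

Fix integers $d\geq 3$, $b\geq 3$, and $t\geq 2$. For an integer $i\geq 0$, define
\[
h(i):=\#\{\text{base-$b$ digits of $i$ other than $0$ and $b-1$}\},
\qquad \rho_i:=t^{-h(i)}.
\]
Adding $1$ to $i$ turns its trailing digits $b-1$ into $0$'s, which does not affect $h$, and changes one more digit. Hence
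\begin{equation}\label{eq:ratio}
\rho_{i+1}/\rho_i\in\{1/t,\,1,\,t\}.
\end{equation}
Let $L=b^n$ with $n\geq 0$. Splitting off the last $n$ digits gives
\begin{equation}\label{eq:split}
\rho_{aL+j}=\rho_a\,t^{-h(j)}\qquad (a\geq 0,\ 0\leq j<L).
\end{equation}
Summing over each of these $n$ digits separately gives, for $m\geq 1$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^{L-1}\bigl(L\,t^{h(j)}\bigr)^m
=L^m\bigl(2+(b-2)t^m\bigr)^n=L^{\kappa(m)},
\end{equation}
where
\[
\kappa(m):=m+\log_b\bigl(2+(b-2)t^m\bigr).
\]

\subsection{The construction}

\begin{definition}[The stack]
The graph $G=G(d,b,t)$ has vertex set
\[
V:=\{(i,p): i\in\Z_{\geq 0},\ p\in\rho_i\Z^{d-1}\}.
\]
We call $i$ the \emph{layer} of the vertex $(i,p)$ and $p$ its \emph{position}. Each layer is a grid of spacing $\rho_i$: the vertex $(i,p)$ is adjacent to $(i,p\pm\rho_i e_u)$ for $1\leq u\leq d-1$. In addition, $(i,p)$ is adjacent to $(i+1,p)$ whenever both are vertices.
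\end{definition}

Three properties of $G$ imply the theorems. They are proved in Sections~\ref{sec:growth}, \ref{sec:paths}, and~\ref{sec:packing}, with constants $C,c>0$ depending only on $d,b,t$.

\begin{lemma}[Volume growth]\label{lem:growth}
For all $x\in V$ and $R\geq 1$,
\[
cR^{\kappa(d-1)}\leq |B_G(x,R)|\leq CR^{\kappa(d-1)}.
\]
\end{lemma}

\begin{lemma}[Disjoint paths]\label{lem:paths}
For all $x\in V$ and $R'>R\geq 1$, at least $cR^{\kappa(d-2)}$ vertex-disjoint paths join $S_G(x,R)$ to $S_G(x,R')$.
\end{lemma}

\begin{lemma}[Packing]\label{lem:packing}
$G$ is $t$-uniformly sphere-packed in $\R^d$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\clip (-0.6,-1.5) rectangle (5.85,1.5);
\foreach \zz/\dd in {0/1,0.75/0.5,1.5/1,2.25/0.5,2.625/0.25,3/0.5,3.75/1,4.5/0.5,5.25/1}{
  \foreach \jj in {-6,...,6}{
    \draw (\zz,{\jj*\dd}) circle [radius={\dd/2}];
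  }
}
\end{tikzpicture}
\caption{A planar section of the packing for $b=3$ and $t=2$, showing layers $0,\ldots,8$ from left to right.}
\label{fig:packing}
\end{figure}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
A packing in $\R^3\subseteq\R^d$ gives one in $\R^d$ with the same centers, radii, and tangencies, so we may assume $d=3$. Apply the three lemmas with $b=3$ and $t=\lceil 3^s\rceil$. The path exponent $\kappa(1)=1+\log_3(2+t)$ lies in $[s,s+2]$. The growth degree is
\[
\kappa(2)=2+\log_3(2+t^2)\leq 2\kappa(1)\leq 2s+4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Apply the lemmas with $t=2$. For $m\geq 1$ we have $b<2+(b-2)2^m\leq 2^m b$, and therefore
\[
\kappa(d-2)>d-1,\qquad \kappa(d-1)\leq d+(d-1)\log_b 2.
\]
Choose $b$ so large that $(d-1)\log_b2\leq\e$, and put $\delta:=\kappa(d-2)-(d-1)$.
\end{proof}

\section{Volume growth in the stack}\label{sec:growth}

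We compare balls with sets whose size is known exactly. Let $L=b^n$ with $n\geq 0$. A \emph{cell of scale $L$} is a set
\[
Q_L(a,w):=\bigl\{(i,p)\in V:\ \lfloor i/L\rfloor=a,\ \ p\in L\rho_a\bigl(w+[0,1)^{d-1}\bigr)\bigr\},
\]
where $a\in\Z_{\geq 0}$ and $w\in\Z^{d-1}$. The cells of each scale partition $V$, and those of scale $1$ are single vertices. By \eqref{eq:split}, for $0\leq j<L$,
\begin{equation}\label{eq:grid}
\text{layer $aL+j$ of $Q_L(a,w)$ is a $(d-1)$-dimensional grid with $L\,t^{h(j)}$ vertices per side.}
\end{equation}

\begin{lemma}\label{lem:cells}
Let $Q=Q_L(a,w)$ and $D:=3dt$. Then:
\begin{enumerate}
\item[(a)] $|Q|=L^{\kappa(d-1)}$.
\item[(b)] $\diam(G[Q])\leq DL$.
\item[(c)] For $x\in Q$, the ball $B_G(x,L)$ meets at most $3(2t^2+1)^{d-1}$ cells of scale $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Combine \eqref{eq:grid} with \eqref{eq:sum} for $m=d-1$.

(b) Start from $(i,p)\in Q$ with $i>aL$. Walk within layer $i$ so as to round each coordinate of $p$ down to a multiple of $\max(\rho_{i-1},\rho_i)$, and then step to layer $i-1$. By \eqref{eq:ratio}, this is possible and takes at most $(d-1)(t-1)+1\leq dt$ steps. The walk stays in $Q$, because by \eqref{eq:split} the coordinates of the corner $L\rho_aw$ are multiples of both spacings. So every vertex of $Q$ reaches layer $aL$ within $dtL$ steps. That layer of $Q$ is a grid with $L$ vertices per side, whence $\diam(G[Q])\leq 2dtL+dL\leq DL$.

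(c) A path of length at most $L$ from $x$ visits only layers $i$ for which $a':=\lfloor i/L\rfloor$ belongs to $\{a-1,a,a+1\}$. In these layers $\rho_i\leq\rho_{a'}\leq t\rho_a$, by \eqref{eq:split} and \eqref{eq:ratio}. Edges between layers do not change the position. Hence each coordinate of the position stays within $tL\rho_a$ of its value at $x$.

For each of the at most three values of $a'$, the cells $Q_L(a',\cdot)$ divide each coordinate axis into half-open intervals of length $L\rho_{a'}\geq L\rho_a/t$. An interval of length $2tL\rho_a$ meets at most $2t^2+1$ of them.
\end{proof}

\begin{corollary}\label{cor:inner}
For $x\in V$ and $R\geq 1$, the ball $B_G(x,R)$ contains a cell of scale $L\geq R/(bD)$.
\end{corollary}

\begin{proof}
If $R<D$, use the cell $\{x\}$. Otherwise let $L$ be the largest power of $b$ with $DL\leq R$, and apply Lemma~\ref{lem:cells}(b) to the cell of scale $L$ containing $x$.
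\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The lower bound follows from Corollary~\ref{cor:inner} and Lemma~\ref{lem:cells}(a). For the upper bound, take a power $L$ of $b$ with $R\leq L\leq bR$. Parts (a) and (c) give
\[
|B_G(x,R)|\leq 3(2t^2+1)^{d-1}(bR)^{\kappa(d-1)}.\qedhere
\]
\end{proof}

\section{Disjoint paths across annuli}\label{sec:paths}

The \emph{line} through a vertex $(i,p)$ is the two-way infinite path with vertices $(i,p+\ell\rho_ie_1)$, $\ell\in\Z$. Distinct lines are vertex-disjoint.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
By \eqref{eq:grid} and \eqref{eq:sum}, the number of lines meeting a cell of scale $L$ is
\[
\sum_{j=0}^{L-1}\bigl(L\,t^{h(j)}\bigr)^{d-2}=L^{\kappa(d-2)}.
\]
By Corollary~\ref{cor:inner}, at least $(R/(bD))^{\kappa(d-2)}$ lines therefore meet $B_G(x,R)$. Each of them is infinite, so it leaves the finite set $B_G(x,R')$. The distance to $x$ changes by at most $1$ along an edge, so each contains a subpath from $S_G(x,R)$ to $S_G(x,R')$.
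\end{proof}

\section{The sphere packing}\label{sec:packing}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Put $z_0:=0$ and $z_{i+1}:=z_i+(\rho_i+\rho_{i+1})/2$. Represent the vertex $(i,p)$ by the closed ball of diameter $\rho_i$ centered at $(p,z_i)\in\R^d$; see Figure~\ref{fig:packing}.

The balls of layer $i$ have disjoint interiors, and two of them touch exactly when their positions are neighbors in $\rho_i\Z^{d-1}$. They all lie in the slab $\R^{d-1}\times[z_i-\rho_i/2,\,z_i+\rho_i/2]$. Nonconsecutive slabs are disjoint, and consecutive slabs share only a bounding hyperplane. A ball meets each bounding hyperplane of its slab in a single point, whose first $d-1$ coordinates are its position.

Thus balls in different layers meet exactly when the layers are consecutive and the positions are equal, and then they are tangent. The tangency graph is therefore $G$. By \eqref{eq:ratio}, the radii of tangent balls differ by a factor of at most $t$.
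\end{proof}

This completes the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Construction of the finite graphs}

The cells themselves give the finite examples of \cite{EL21}, with the same tradeoff
\[
s(d,k):=d-1+(k-d)\,\frac{d-2}{d-1}.
\]

\begin{theorem}[Finite graph families \cite{EL21}]\label{thm:finite}
Given $d\geq 3$, $k\geq d$, and $\e>0$, there are constants $\tilde k\leq k+\e$ and $C,c,M>0$, and finite graphs $G_1,G_2,\ldots$ with diameters tending to infinity, such that for every $N$ and every vertex $x$ of $G_N$:
\begin{enumerate}
\item $cR^{\tilde k}\leq |B_{G_N}(x,R)|\leq CR^{\tilde k}$ whenever $1\leq R\leq\diam(G_N)$.
\item $G_N$ is $M$-uniformly sphere-packed in $\R^d$.
\item At least $cR^{s(d,k)}$ vertex-disjoint paths join $S_{G_N}(x,R)$ to $S_{G_N}(x,R')$ whenever $1\leq R<R'\leq c\diam(G_N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\theta:=(k-d+\e/2)/(d-1)$ and $t:=\lceil b^\theta\rceil$. Then $\kappa(m)\to m+1+m\theta$ as $b\to\infty$, so we can fix $b$ with $\tilde k:=\kappa(d-1)\leq k+\e$ and $\kappa(d-2)\geq s(d,k)$. Let $Q:=Q_{b^N}(0,0)=V\cap[0,b^N)^d$ and $G_N:=G[Q]$. This graph has $b^N$ layers, so Lemma~\ref{lem:cells}(b) gives
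\[
b^N-1\leq\diam(G_N)\leq Db^N.
\]
Item 2 and the upper bound in item 1 are inherited from $G$.

For each scale $L\leq b^N$, the set $Q$ is a union of cells of scale $L$, since $b^N/L$ and all the ratios $b^N/(L\rho_a)$ are integers. Lemma~\ref{lem:cells}(b) uses only paths inside a cell. So the proof of Corollary~\ref{cor:inner} applies to $G_N$ for $R\leq Db^N$. This gives the lower bound in item 1, and shows that at least $(R/(bD))^{\kappa(d-2)}$ lines meet $B_{G_N}(x,R)$.

Each of these lines meets $Q$ in a path along which the first coordinate of the position runs from $0$ to at least $b^N-1$. No edge changes that coordinate by more than $1$. Hence one end of the path is at distance at least $(b^N-1)/2\geq\diam(G_N)/(3D)$ from $x$. For $R<R'\leq\diam(G_N)/(3D)$ the path thus meets both $S_{G_N}(x,R)$ and $S_{G_N}(x,R')$, which proves item 3.
\end{proof}

\begin{thebibliography}{MTTV97}

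\bibitem[BP11]{BP11}
I.~Benjamini and P.~Papasoglu.
\newblock Growth and isoperimetric profile of planar graphs.
\newblock {\em Proc. Amer. Math. Soc.}, 139(11):4105--4111, 2011.

\bibitem[EL20]{EL20}
F.~Ebrahimnejad and J.~R. Lee.
\newblock On planar graphs of uniform polynomial growth.
\newblock arXiv:2005.03139, 2020.

\bibitem[EL21]{EL21}
F.~Ebrahimnejad and J.~R. Lee.
\newblock Non-existence of annular separators in geometric graphs.
\newblock arXiv:2107.09790, 2021.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
\newblock A separator theorem for planar graphs.
\newblock {\em SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem[MTTV97]{MTTV97}
G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis.
\newblock Separators for sphere-packings and nearest neighbor graphs.
\newblock {\em J. ACM}, 44(1):1--29, 1997.

\end{thebibliography}

\end{document}
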